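\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hr}{\hat\rho}
\newcommand{\st}{\mathord{\ast}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Einstein warped $\Gt$ and $\Spin(7)$ manifolds revisited]
{A short proof of the realization theorem for Einstein warped
$\mathbf{G_2}$ and $\mathbf{Spin(7)}$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Manero and Ugarte on the torsion types of
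warped $\Gt$-structures with Einstein metric. One table, with three symmetric spaces
as fibers and four phase functions, supplies the examples for all signs of the scalar
curvature. The non-existence statement follows from a first integral. We also decide
the case that their theorem leaves open: no warped $\Gt$-structure has strict type
$\X_1\oplus\X_2\oplus\X_4$. The corresponding theorem for $\Spin(7)$ is deduced as well.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
The Einstein equation can place strong restrictions on the torsion of a geometric
structure. For instance, Cleyton and Ivanov~\cite{CI1} proved that a closed
$\Gt$-structure with Einstein metric on a compact manifold is parallel. Without
compactness there is much more room, and one may ask which of the sixteen classes of
Fern\'andez and Gray~\cite{FG} contain an Einstein structure with scalar curvature of a
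prescribed sign. Ricci-flat examples of many types appear in \cite[Section 8]{CI}.

Manero and Ugarte~\cite{MU} studied this question for warped products over
$\SU(3)$ manifolds. Their main result, \cite[Theorem 5.2]{MU}, realizes every strict
type that Bryant's scalar curvature formula allows, with two qualifications. The types
$\X_2$, $\X_3$ and $\X_2\oplus\X_3$ are shown not to occur, and
$\X_1\oplus\X_2\oplus\X_4$ is left undecided. Their proof first expresses the four
torsion forms of a general warped structure through the seven torsion forms of the fiber.
It then treats the classes in turn, using the scalar curvature formula for
$\SU(3)$-structures~\cite{BV} and the list of Einstein warping functions.

Our purpose is to prove this theorem (Theorem~\ref{main}) without those ingredients.
Over a general fiber, only two scalar components of the torsion are needed. Each is
found by one wedge product, and both depend on the fiber through a single complex
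function $\kappa$. If they vanish, then $|\kappa|^2$ is a first integral for the warping
function, and this gives the non-existence statement. For existence we use $S^6$,
$S^3\times S^3$ and $\CP^3$ with their standard Einstein metrics. These satisfy structure
equations of a common form, from which the remaining torsion is read off by inspection.
All the examples then fit in Table~\ref{table}, which is checked once for the three
signs together.

The construction itself is not new. The ansatz, the fibers and most of the individual
examples occur in~\cite{MU}. The structure on $S^3\times S^3$ is due to
Schulte-Hengesbach~\cite{Sc}, and the one on $\CP^3$ is a case of the twistor structures
in \cite{To,FR}. For nearly K\"ahler fibers the torsion was computed in \cite{CI} (see
also \cite{KMT}), and the idea of choosing the phase so as to cancel one torsion form
comes from~\cite{CI}. The parallel cones and the nearly parallel sine-cone are classical
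\cite{Bar,FIMU}. What we add is the shorter argument and the exclusion of the undecided
type.

Section~\ref{sec-su3} describes the three fibers, and Section~\ref{sec-g2} lists the
admissible types. The torsion is computed in Section~\ref{sec-warped}, and
Section~\ref{sec-einstein} contains the obstruction and the examples. In
Section~\ref{sec-class} we state the resulting theorem and then, by a separate argument,
rule out $\X_1\oplus\X_2\oplus\X_4$. Section~\ref{sec-spin} derives the $\Spin(7)$
theorem \cite[Theorem 7.7]{MU}. No result of \cite{MU} is used in the proofs. All
manifolds are connected.

\section{$\SU(3)$-structures}\label{sec-su3}

\noindent
An $\SU(3)$-structure on a $6$-manifold $L$ is a pair of forms that can be written in
local coframes as
\[
\omega=e^{12}+e^{34}+e^{56},\qquad
\Psi=\psi_++i\psi_-=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6).
\]
These coframes are orthonormal for the induced metric $g_L$. One has
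$\omega\wedge\Psi=0$ and $\psi_+\wedge\psi_-=\frac23\omega^3$. Multiplication by $\omega$
is injective on $2$-forms, and multiplication by $\omega^2$ is injective on $1$-forms.
We define $\kappa\colon L\to\mathbb C$ by
\begin{equation}\label{kappa}
d\Psi\wedge\omega=-2i\kappa\,\omega^3 .
\end{equation}

The fibers of our examples will satisfy, for a constant $k>0$,
\begin{equation}\label{fiber}
\begin{gathered}
d\omega=3k\,\psi_++\nu,\qquad d\psi_+=0,\qquad d\psi_-=-2k\,\omega^2+\sigma\wedge\omega,\\
\nu\wedge\omega=0,\qquad \sigma\wedge\omega^2=0,\qquad \sigma\wedge\Psi=0,
\end{gathered}
\end{equation}
where $\nu$ is a real $3$-form and $\sigma$ a real $2$-form. In this case $\kappa=k$, and
differentiating $\omega\wedge\Psi=0$ gives $\nu\wedge\Psi=0$.

\begin{proposition}\label{fibers}
There are $\SU(3)$-structures satisfying \eqref{fiber} and $Ric=5g_L$ with the following
data:
\[
\begin{array}{llll}
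L=S^6: & k=1, & \nu=0, & \sigma=0;\\[2pt]
L=S^3\times S^3: & k=\sqrt5/2>1, & \nu\neq0, & \sigma=0;\\[2pt]
L=\CP^3: & k=\sqrt{10}/3>1, & \nu=0, & \sigma\neq0.
\end{array}
\]
\end{proposition}

\begin{proof}
If \eqref{fiber} holds and $Ric=s\,g_L$ with $s>0$, then rescaling to $Ric=5g_L$
multiplies $k$ by $\sqrt{5/s}$. So we may work with the usual normalizations.

\smallskip
\noindent\emph{The unit sphere $S^6$, with $s=5$.} In polar coordinates the constant
$\Gt$-form on $\mathbb R^7$ and its Hodge dual are $r^2\omega\wedge dr+r^3\psi_+$ and
$\frac12r^4\omega^2+r^3\psi_-\wedge dr$, for an $\SU(3)$-structure on $S^6$. Both are
closed, so $d\omega=3\psi_+$, $d\psi_+=0$ and $d\psi_-=-2\omega^2$.

\smallskip
\noindent\emph{The product of two unit spheres $S^3$, with $s=2$.} Take left-invariant
orthonormal coframes $a^j$, $b^j$ on the factors, with $da^1=2a^{23}$, $db^1=2b^{23}$
and cyclically. Put
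\[
\omega=\sum_j a^j\wedge b^j,\qquad
\Psi=\tfrac{1-i}{\sqrt2}\,(a^1+ib^1)\wedge(a^2+ib^2)\wedge(a^3+ib^3).
\]
Let $A=a^{123}$, $B=\sum a^{23}\wedge b^1$, $C=\sum a^1\wedge b^{23}$ and $D=b^{123}$,
the sums being cyclic. Each of these has zero product with $\omega$, and
\[
\sqrt2\,\psi_\pm=(B-D)\pm(A-C),\quad d\omega=2(B-C),\quad dA=dD=0,\quad dB=dC=-\omega^2 .
\]
Hence \eqref{fiber} holds with $k=1/\sqrt2$, $\sigma=0$ and
$\nu=\frac12(B-C)-\frac32(A-D)$.

\smallskip
\noindent\emph{The Fubini--Study metric on $\CP^3=S^7/S^1$, with $s=8$.} In polar
coordinates the three flat K\"ahler forms of $\mathbb H^2$ are
$r\,dr\wedge\eta_a+r^2(\eta_b\wedge\eta_c+\omega_a)$, with $(a,b,c)$ a cyclic permutation
of $(1,2,3)$. Here $\eta_1,\eta_2,\eta_3,e^1,\dots,e^4$ is a local orthonormal coframe on
$S^7$, the forms $\eta_a$ and $\omega_a$ are global, and
$\omega_1=e^{12}+e^{34}$, $\omega_2=e^{13}+e^{42}$, $\omega_3=e^{14}+e^{23}$.
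The K\"ahler forms are closed, which gives
\[
d\eta_a=2(\omega_a+\eta_b\wedge\eta_c),\qquad
d\omega_a=-d(\eta_b\wedge\eta_c)=2(\eta_b\wedge\omega_c-\eta_c\wedge\omega_b).
\]
Set $e^5=-\eta_3$ and $e^6=-\eta_2$, that is,
\[
\omega=\omega_1-\eta_2\wedge\eta_3,\qquad
\psi_+=\eta_2\wedge\omega_3-\eta_3\wedge\omega_2,\qquad
\psi_-=-\eta_2\wedge\omega_2-\eta_3\wedge\omega_3 .
\]
Then $d\omega=4\psi_+$, so $d\psi_+=0$, and
$d\psi_-=-4\omega_1^2+4\eta_2\wedge\eta_3\wedge\omega_1=-4\omega_1\wedge\omega$.
Neither the forms nor their differentials involve $\eta_1$. They therefore descend to the
quotient by the circle action dual to $\eta_1$, where they induce the Fubini--Study
metric. Equations \eqref{fiber} hold with $k=\frac43$, $\nu=0$ and
$\sigma=\frac83\omega-4\omega_1=-\frac43(e^{12}+e^{34}-2e^{56})$.
\end{proof}

\section{$\Gt$-structures}\label{sec-g2}

\noindent
We recall some standard facts from \cite{FG,Br}. A $\Gt$-structure is a $3$-form
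$\varphi$ on a $7$-manifold that equals $\omega\wedge e^7+\psi_+$ in local coframes, with
$\omega$ and $\psi_\pm$ as in Section~\ref{sec-su3}. These coframes are declared oriented
and orthonormal, and then $\st\varphi=\frac12\omega^2+\psi_-\wedge e^7$. There are unique
forms $\tau_p$ of degree $p$ such that
\begin{equation}\label{torsion}
d\varphi=\tau_0\,\st\varphi+3\tau_1\wedge\varphi+\st\tau_3,\qquad
d\st\varphi=4\tau_1\wedge\st\varphi+\tau_2\wedge\varphi,
\end{equation}
with $\tau_2\wedge\st\varphi=0$, $\tau_3\wedge\varphi=0$ and $\tau_3\wedge\st\varphi=0$.
The form $\tau_2$ satisfies $\tau_2\wedge\varphi=-\st\tau_2$ and is orthogonal to
$\iota_X\varphi$ for every vector $X$. Thus
\begin{equation}\label{tests}
d\varphi\wedge\varphi=7\tau_0\,vol,\qquad
d\st\varphi\wedge\iota_X\varphi=4\tau_1\wedge\st\varphi\wedge\iota_X\varphi .
\end{equation}
Bryant's formula for the scalar curvature is
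\begin{equation}\label{scal}
Scal=12\,d^*\tau_1+30|\tau_1|^2+\tfrac{21}{8}\tau_0^2-\tfrac12|\tau_2|^2-\tfrac12|\tau_3|^2 .
\end{equation}

The classes $\X_1,\X_2,\X_3,\X_4$ correspond to $\tau_0,\tau_2,\tau_3,\tau_1$, in this
order. We write $\X_{13}$ for $\X_1\oplus\X_3$, and so on. The \emph{strict type} of
$\varphi$ records which torsion forms are not identically zero, and it is $\mathcal P$
(parallel) if all four vanish. The strict type $\X_{12}$ is empty~\cite{CMS}. Indeed, if
$\tau_1=\tau_3=0$, then $0=d^2\varphi=d\tau_0\wedge\st\varphi+\tau_0\,\tau_2\wedge\varphi$.
The two summands are orthogonal, so $\tau_0$ is constant and $\tau_0\tau_2=0$.

As in \cite{MU}, one of the other fifteen types is \emph{admissible} for a given sign of
the scalar curvature if \eqref{scal} does not exclude it. The type $\mathcal P$ is
admissible only for $Scal=0$, the type $\X_1$ only for $Scal>0$, and the types $\X_2$,
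$\X_3$, $\X_{23}$ only for $Scal<0$. The remaining ten are admissible for every sign.
They are $\X_{124}$ and
\begin{equation}\label{nine}
\X_4,\quad \X_{13},\quad \X_{14},\quad \X_{24},\quad \X_{34},\quad
\X_{123},\quad \X_{134},\quad \X_{234},\quad \X_{1234}.
\end{equation}

\section{Warped $\Gt$-structures}\label{sec-warped}

\noindent
Let $(L,\omega,\Psi)$ be an $\SU(3)$ manifold, and let $f>0$ and $\theta$ be smooth
functions on an open interval $I$ with coordinate $t$. Write
$\rho+i\hr=e^{i\theta}\Psi$. The associated \emph{warped $\Gt$-structure} on
$M=I\times L$ is given by
\[
\varphi=f^2\omega\wedge dt+f^3\rho,\qquad
\st\varphi=\tfrac12f^4\omega^2+f^3\hr\wedge dt .
\]
Its metric is $dt^2+f^2g_L$, and $vol=\frac16f^6\omega^3\wedge dt$. This is the class of
structures in \cite{MU}, whose functions $\alpha,\beta$ are $\cos\theta,\sin\theta$. A
negative $f$ can be absorbed by adding $\pi$ to $\theta$. With $d_L$ the differential
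along $L$, we have
\begin{equation}\label{d}
\begin{aligned}
d\varphi&=f^2(d\omega-3f'\rho+f\theta'\hr)\wedge dt+f^3d_L\rho,\\
d\st\varphi&=f^3(2f'\omega^2+d_L\hr)\wedge dt+f^4\omega\wedge d\omega .
\end{aligned}
\end{equation}
Define real functions $u,v$ on $M$ by
\[
u+iv=\kappa\,e^{i\theta}.
\]
By \eqref{kappa}, $d_L\rho\wedge\omega=2v\,\omega^3$ and
$d_L\hr\wedge\omega=-2u\,\omega^3$.

\begin{lemma}\label{scalars}
Every warped $\Gt$-structure satisfies
\[
\tau_0=\frac{4}{7f}\,(f\theta'+6v),\qquad \tau_1(\partial_t)=\frac{f'-u}{f}.
\]
\end{lemma}

\begin{proof}
Differentiating $\omega\wedge\rho=0$ gives $d\omega\wedge\rho=-2v\,\omega^3$. Also
$\rho\wedge\hr=\frac23\omega^3$. So \eqref{d} yields
\[
d\varphi\wedge\varphi=f^5\big(4v+\tfrac23f\theta'\big)\,\omega^3\wedge dt,\qquad
d\st\varphi\wedge\omega=2f^3(f'-u)\,\omega^3\wedge dt .
\]
Now apply \eqref{tests} with $X=\partial_t$, noting that $\iota_X\varphi=f^2\omega$ and
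$4\tau_1\wedge\st\varphi\wedge\omega=2f^4\tau_1(\partial_t)\,\omega^3\wedge dt$.
\end{proof}

\begin{proposition}\label{criteria}
If the fiber satisfies \eqref{fiber}, then
\[
\begin{aligned}
\tau_0=0&\iff f\theta'=-6k\sin\theta,\\
\tau_1=0&\iff f'=k\cos\theta,\\
\tau_2=0&\iff (\cos\theta)\,\sigma=0,\\
\tau_3=0&\iff f\theta'=k\sin\theta,\quad \nu=0\quad\text{and}\quad(\sin\theta)\,\sigma=0 .
\end{aligned}
\]
\end{proposition}

\begin{proof}
Here $u=k\cos\theta$ and $v=k\sin\theta$, so the first line is Lemma~\ref{scalars}.
Substitute $d_L\rho=-\sin\theta\,d\psi_-$, $d_L\hr=\cos\theta\,d\psi_-$ and
$d\omega=3u\rho+3v\hr+\nu$ in \eqref{d}. The second equation becomes
\[
d\st\varphi=4\,\frac{f'-u}{f}\,dt\wedge\st\varphi+(f\cos\theta)\,\sigma\wedge\varphi .
\]
Since $\sigma\wedge\st\varphi=0$, this is the decomposition \eqref{torsion}. Hence
$\tau_1=f^{-1}(f'-u)\,dt$ and $\tau_2=(f\cos\theta)\,\sigma$. The first equation becomes
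\[
d\varphi-3\tau_1\wedge\varphi
=f^2\big((f\theta'+3v)\hr+\nu\big)\wedge dt
+f^3\big(2v\,\omega^2-\sin\theta\,\sigma\wedge\omega\big).
\]
We have $\tau_3=0$ exactly when this is a multiple of $\st\varphi$. As $\nu\wedge\rho=0$
and $\sigma\wedge\omega^2=0$, that means $\nu=0$, $(\sin\theta)\,\sigma=0$ and
$f\theta'+3v=4v$.
\end{proof}

\section{Einstein warped $\Gt$ manifolds}\label{sec-einstein}

\noindent
We need two facts about a metric $dt^2+f^2g_F$ with $\dim F=n$
\cite[Chapter 9.J]{Besse}. First, $Ric(\partial_t,\partial_t)=-nf''/f$. Second, if
$Ric(g_F)=(n-1)g_F$, then the three choices
\begin{equation}\label{f}
f=t\ \text{ on }(0,\infty),\qquad f=\sin t\ \text{ on }(0,\pi),\qquad
f=\sinh t\ \text{ on }(0,\infty)
\end{equation}
give Einstein metrics with constants $0$, $n$ and $-n$, respectively.

\subsection{The class $\X_2\oplus\X_3$}

\begin{proposition}\label{obstruction}
An Einstein warped $\Gt$-structure with $\tau_0=\tau_1=0$ is parallel.
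\end{proposition}

\begin{proof}
Fix a point of $L$. Lemma~\ref{scalars} gives $u=f'$ and $f\theta'=-6v$, while
$u+iv=\kappa e^{i\theta}$ gives $u'=-\theta'v$. Hence $ff''=6v^2$, and
\[
(f')^2+\tfrac16ff''=u^2+v^2=|\kappa|^2
\]
is independent of $t$. If the Einstein constant is $-6c$, then $f''=cf$, and
differentiating the last identity gives $\frac73cff'=0$. If $c\neq0$, then $f$ is
constant, contradicting $f''=cf\neq0$. So $c=0$, and \eqref{scal} forces
$\tau_2=\tau_3=0$.
\end{proof}

\subsection{The examples}

Take a fiber from Proposition~\ref{fibers} and a function $f$ from \eqref{f}. The warped
metric is then Einstein for every $\theta$, and $f$ determines the sign of its scalar
curvature. Table~\ref{table} lists four choices of $\theta$.

\begin{table}[ht]
\caption{\textbf{Strict types of Einstein warped $\Gt$-structures}}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l||c|c|c|}\hline
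 & Phase & $S^6$ & $S^3\times S^3$ & $\CP^3$\\ \hline\hline
(a) & $\theta=\pi$ & $\X_4$ & $\X_{34}$ & $\X_{24}$\\ \hline
(b) & $f\theta'=k\sin\theta$ & $\X_{14}$ & $\X_{134}$ & $\X_{1234}$\\ \hline
(c) & $f\theta'=-6k\sin\theta$ & $\X_{34}$ & $\X_{34}$ & $\X_{234}$\\ \hline
(d) & $\theta=\arccos(f'/k)$ & $\mathcal P$ $(f=t)$, \ $\X_1$ $(f=\sin t)$
    & $\X_{13}$ & $\X_{123}$\\ \hline
\end{tabular}
\end{table}

In rows (b) and (c) we take the solution with $\theta(1)=\pi/2$, namely
\[
\theta(t)=2\arctan\exp\Big(m\int_1^t\frac{ds}{f(s)}\Big),\qquad m=k\ \text{ or }\ m=-6k .
\]
In row (d) with $f=\sinh t$ we use only the two fibers with $k>1$, and we restrict $t$ to
the interval $(0,\operatorname{arcosh}k)$. In all other cases $I$ is the interval
in \eqref{f}.

\begin{proposition}\label{examples}
These structures have the strict types shown in Table~\ref{table}. Each entry, apart from
$\mathcal P$ and $\X_1$, holds for all three functions $f$.
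\end{proposition}

\begin{proof}
We apply Proposition~\ref{criteria}. Here ``$\neq0$'' means ``not identically zero''.

In row (a), $\tau_0=0$, and $\tau_1\neq0$ because $f'>-1\geq-k$. Moreover $\tau_2=0$ if
and only if $\sigma=0$, and $\tau_3=0$ if and only if $\nu=0$.

In rows (b) and (c), $\theta$ is non-constant with values in $(0,\pi)$. So $\tau_2=0$ if
and only if $\sigma=0$. We have $\tau_1\neq0$ because $f'(1)\neq0=\cos\theta(1)$. Since
$\sin\theta>0$, the equations (b) and (c) exclude each other. Thus in (b) we have
$\tau_0\neq0$, with $\tau_3=0$ if and only if $\nu=0$ and $\sigma=0$. In (c) we have
$\tau_0=0$ and $\tau_3\neq0$.

In row (d), $\tau_1=0$, and $\tau_2=0$ if and only if $\sigma=0$. For the two fibers with
$k>1$ we have $\sin\theta>0$, and one of $\nu,\sigma$ is non-zero. So $\tau_3\neq0$, and
then $\tau_0\neq0$ by Proposition~\ref{obstruction}. For $S^6$, either $f=t$ and
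$\theta=0$, or $f=\sin t$ and $\theta=t$. In both cases $\tau_3=0$, and
Lemma~\ref{scalars} gives $\tau_0=0$ and $\tau_0=4$, respectively.
\end{proof}

\section{Classification of Einstein warped $\Gt$-structures}\label{sec-class}

\noindent
We can now conclude the proof of \cite[Theorem 5.2]{MU}.

\begin{theorem}[Manero--Ugarte]\label{main}
Leave aside the strict type $\X_1\oplus\X_2\oplus\X_4$.
\begin{enumerate}
\item[(i)] Each strict type admissible for $Scal=0$ is realized by a Ricci-flat warped
$\Gt$-structure.
\item[(ii)] Each strict type admissible for $Scal>0$ is realized by an Einstein warped
$\Gt$-structure with $Scal>0$.
\item[(iii)] A strict type admissible for $Scal<0$ is realized by an Einstein warped
$\Gt$-structure with $Scal<0$ if and only if it is not $\X_2$, $\X_3$ or $\X_2\oplus\X_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{examples}, the nine types \eqref{nine} occur for every sign,
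$\mathcal P$ occurs for $Scal=0$, and $\X_1$ occurs for $Scal>0$.
Proposition~\ref{obstruction} excludes $\X_2$, $\X_3$ and $\X_{23}$. By
Section~\ref{sec-g2}, this accounts for all admissible types other than $\X_{124}$.
\end{proof}

The next result, which is not needed for Theorem~\ref{main}, shows that the type left
aside never occurs. It requires no curvature hypothesis.

\begin{proposition}\label{124}
If a warped $\Gt$-structure has $\tau_3\equiv0$ and $\tau_0\not\equiv0$, then
$\tau_2\equiv0$. In particular, no warped $\Gt$-structure has strict type
$\X_1\oplus\X_2\oplus\X_4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{scalars}, $3\tau_1=3f^{-1}(f'-u)\,dt+\mu$ with $\mu(\partial_t)=0$.
Comparing \eqref{d} with $d\varphi=\tau_0\,\st\varphi+3\tau_1\wedge\varphi$ gives
\[
d\omega=3u\rho+f(\tau_0-\theta')\hr+\mu\wedge\omega,\qquad
d_L\rho=\tfrac12f\tau_0\,\omega^2+\mu\wedge\rho .
\]
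Multiplying the second equation by $\omega$ gives $f\tau_0=4v$. Lemma~\ref{scalars} then
gives $v=f\theta'$, so $\tau_0=4\theta'$. The three relations obtained can be written as
\[
d\omega=3\re(\bar\kappa\Psi)+\mu\wedge\omega,\qquad
\im(\kappa e^{i\theta})=f\theta',\qquad
\re\big(e^{i\theta}(d\Psi+2i\kappa\,\omega^2-\mu\wedge\Psi)\big)=0 .
\]
The first shows that $\mu$ is independent of $t$. Since $\tau_0\not\equiv0$, the function
$\theta$ is not constant, so $e^{i\theta}$ takes two values that are linearly independent
over $\mathbb R$. The second relation therefore shows that $\kappa$ is a non-zero
constant, and the third that $d\Psi=-2i\kappa\,\omega^2+\mu\wedge\Psi$. After multiplying
$\Psi$ by a constant phase and shifting $\theta$ accordingly, we may assume
$\kappa=k>0$. Then
\begin{equation}\label{lee}
d\omega=3k\psi_++\mu\wedge\omega,\qquad d\psi_+=\mu\wedge\psi_+,\qquad
d\psi_-=-2k\omega^2+\mu\wedge\psi_- .
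\end{equation}
Now $0=d^2\omega=d\mu\wedge\omega$ gives $d\mu=0$, and then
$0=d^2\psi_-=-2k\,\mu\wedge\omega^2$ gives $\mu=0$. So \eqref{fiber} holds with $\nu=0$ and
$\sigma=0$, and $\tau_2=0$ by Proposition~\ref{criteria}.
\end{proof}

\begin{remark}
The final step is close to the known fact that six-dimensional almost Hermitian structures
of class $\mathcal W_1\oplus\mathcal W_4$ have closed Lee form (see \cite{CI2} and the
work of Butruille cited there). It also answers \cite[Question 5.1]{MU} in the negative,
since that question asks for an Einstein solution of \eqref{lee} with $k=1$ and
$\mu\neq0$. We make no claim about structures of type $\X_{124}$ that are not warped.
\end{remark}

\section{Einstein warped $\Spin(7)$ manifolds}\label{sec-spin}

\noindent
The torsion forms of a $\Spin(7)$-structure $\Phi$ are defined by
$d\Phi=\lambda_1\wedge\Phi+\lambda_5$, where $\lambda_5$ is orthogonal to $\xi\wedge\Phi$
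for every $1$-form $\xi$. The four strict types~\cite{Fe} are $\mathcal P$ (no torsion),
$\Y_1$ (only $\lambda_1\neq0$), $\Y_2$ (only $\lambda_5\neq0$) and $\Y_1\oplus\Y_2$. When
$\lambda_1=0$, the scalar curvature is a fixed negative multiple of
$|\lambda_5|^2$~\cite{Iv}. So $\mathcal P$ is admissible only for $Scal=0$, and $\Y_2$ only
for $Scal<0$. The other two types are admissible for every sign.

Given a $\Gt$ manifold $(M,\varphi)$ and $f>0$ on an interval $I$, the \emph{warped
$\Spin(7)$-structure} on $I\times M$ is $\Phi=f^3\varphi\wedge dt+f^4\st\varphi$, where
$\st$ is the Hodge star of $M$. Its metric is $dt^2+f^2g_\varphi$. The following is
\cite[Theorem 7.7]{MU}.

\begin{theorem}[Manero--Ugarte]
For each sign of the scalar curvature, Einstein warped $\Spin(7)$-structures realize
exactly the admissible strict types other than $\Y_2$.
\end{theorem}

\begin{proof}
We have
\[
d\Phi=f^3(d\varphi+4f'\st\varphi)\wedge dt+f^4d\st\varphi .
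\]
Taking the component along $dt\wedge\Phi=f^4\st\varphi\wedge dt$ gives
$\lambda_1(\partial_t)=(\tau_0+4f')/f$. If $\lambda_1=0$, then $4f'=-\tau_0$ is independent
of $t$, so $f''=0$. An Einstein metric is then Ricci-flat, which forces $\lambda_5=0$.
This excludes $\Y_2$.

Next suppose that $\lambda_5=0$, and let $\mu$ be the part of $\lambda_1$ along $M$.
Comparing terms in $d\Phi=\lambda_1\wedge\Phi$ gives $3\tau_1=\mu=4\tau_1$, so $\tau_1=0$.
Conversely, if $\tau_1=\tau_2=\tau_3=0$, then $d\Phi=f^{-1}(\tau_0+4f')\,dt\wedge\Phi$.

Let $\varphi_a$ and $\varphi_d$ be the sine-cones over $S^6$ in rows (a) and (d) of
Table~\ref{table}. Both have Einstein constant $6$, so each $f$ in \eqref{f} gives an
Einstein $8$-manifold with the corresponding sign. The fiber $\varphi_a$ has $\tau_0=0$ and
$\tau_1\neq0$, so it gives $\Y_1\oplus\Y_2$ for all three $f$. The fiber $\varphi_d$ has
$\tau_0=4$ and no other torsion, so it gives $\Y_1$ for all three $f$, because $f'>-1$.
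Finally, $-\varphi_d$ has the same metric and the same dual $4$-form as $\varphi_d$, hence
$\tau_0=-4$. With $f=t$ it gives $\mathcal P$.
\end{proof}

\end{document}
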